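\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\Om}{\Omega}

\begin{document}
\title{Decay estimates independent of the resistivity and anomalous dissipation for the incompressible Hall-MHD equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the Hall effect can dissipate energy at a rate which does not depend on the viscosity or the resistivity. We study the unforced incompressible Hall-MHD equations in $\R^3$, with any positive Hall parameter and with equal viscosity and resistivity. For a class of colliding vortex rings of arbitrary size, the total energy is at most $C(1+t)^{-\gamma}$ for every $\gamma<\frac12$, with $C$ independent of the viscosity. Hence fixed smooth data lose all of their energy anomalously in the ideal limit. Their magnetic flux is also annihilated at a rate independent of the resistivity. The proof rests on an exact weighted space-time identity of Morawetz type. When the viscosity is fixed, we obtain decay uniform in the resistivity, and anomalous Ohmic dissipation, for all smooth localized axisymmetric data without swirl that have a nonzero toroidal magnetic field.
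\end{abstract}

\section{Introduction and Main results}

We consider the Cauchy problem in $\R^3$ for the incompressible Hall-MHD equations
\begin{equation}\label{hmhd}
\begin{cases}
\p_tu+u\cdot\nabla u+\nabla\pi=B\cdot\nabla B+\nu\Delta u,\\
\p_tB-\nabla\times(u\times B)+h\nabla\times((\nabla\times B)\times B)=\eta\Delta B,\\
\operatorname{div}u=\operatorname{div}B=0 .
\end{cases}
\end{equation}
Here $u$ is the velocity, $B$ the magnetic field and $\pi$ the total pressure. The positive constants $\nu$, $\eta$ and $h$ are the viscosity, the resistivity and the Hall parameter. We write $\omega=\nabla\times u$ and $\|\cdot\|_p=\|\cdot\|_{L^p(\R^3)}$. For smooth solutions, the energy $E(t)=\|u(t)\|_2^2+\|B(t)\|_2^2$ satisfies
\begin{equation}\label{energy}
E(t)+2\int_0^t\big(\nu\|\nabla u\|_2^2+\eta\|\nabla B\|_2^2\big)\,ds=E(0).
\end{equation}

The system was derived in \cite{adfl}, and its basic existence theory is in \cite{cdl}. For fixed coefficients much is known about decay. Chae and Schonbek \cite{cs} proved that $E(t)=O(t^{-3/2})$ for suitably constructed weak solutions with data in $L^1\cap L^2$. Weng \cite{weng} showed that small strong solutions with Schwartz data obey the weighted bounds of the heat equation, for instance
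\[
\big\||x|^aD^bB(t)\big\|_2=O\big(t^{-\frac34+\frac a2-\frac b2}\big),\qquad a\ge0,\ b\in\mathbb N_0 .
\]
See \cite{js} for recent work on large weak solutions. In these results the decay comes from the Laplacians, the Hall term is a perturbation, and the estimates give no information as $\eta\to0$.

The physical role of the Hall term is the opposite one. It is kept in the model because it is believed to destroy magnetic flux and release energy on a time scale that stays bounded as $\eta\to0$; see \cite{birn,vco}. This suggests two questions about smooth data that are fixed independently of $\nu$ and $\eta$. Can the dissipation in \eqref{energy} stay positive in the ideal limit, as the zeroth law of turbulence predicts? Can Alfv\'en's conservation of magnetic flux fail in that limit?

We recall the closest results. Vainshtein, Chitre and Olinto \cite{vco} explained rapid dissipation by a Burgers equation for the Hall drift in a stratified medium at rest. The axisymmetric version of this equation, coupled to the fluid, appears in \cite{drg}. Chae and Weng \cite{cw} used it to prove that classical solutions of the non-resistive system break down, but their argument stops at the first singularity. Dumas and Sueur \cite{ds} gave regularity conditions that exclude anomalous dissipation. Changes of magnetic topology in resistive MHD were constructed in \cite{ccl}. For the Navier--Stokes equations, the examples of anomalous dissipation in \cite{bd,ches} use forces that depend on the viscosity.

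We answer both questions affirmatively, by proving decay estimates that are uniform in the dissipation coefficients. To our knowledge these are the first such estimates for \eqref{hmhd}.

Let $(r,\theta,z)$ be cylindrical coordinates. We call $(u_0,B_0)$ \emph{toroidal data} if
\[
\omega_0=r\Om_0\,e_\theta,\qquad B_0=r\Pi_0\,e_\theta,
\]
where $\Om_0,\Pi_0\in C_c^\infty(\R^3)$ are axisymmetric and $u_0$ is given by the Biot--Savart law. Such data have a unique global smooth solution of the same form (see Section~\ref{prelim}). We call them \emph{colliding data} if, in addition,
\begin{equation}\label{collide}
\Om_0\text{ and }\Pi_0\text{ are odd in }z,\qquad 0\le\Pi_0\le-h\Om_0\quad\text{for }z>0 .
\end{equation}
These describe two vortex rings that meet head on and carry antiparallel magnetic fields. The magnetic flux of the upper ring is
\[
\mathcal F(t)=\int_0^\infty\!\!\int_0^\infty B_\theta(r,z,t)\,dr\,dz .
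\]
It is constant along smooth solutions with $\eta=0$.

\begin{theorem}\label{main}
Let $h>0$, $A\ge1$ and $0<\gamma<\frac12$. There is a constant $C=C(h,A,\gamma)$ with the following properties. Let $0<\nu=\eta\le1$, and take colliding data such that $\Om_0$ is supported in $\{|x|\le A\}$ and $|\Om_0|\le A$.
\begin{itemize}
\item[(i)] For all $t\ge0$,
\begin{equation}\label{fluxdecay}
\mathcal F(t)\le C\Big(\frac{\log(2+t)}{1+t}\Big)^{1/3}.
\end{equation}
\item[(ii)] If $B_0=-h\omega_0$, then for all $t\ge0$,
\begin{equation}\label{energydecay}
\|u(t)\|_2^2+\|B(t)\|_2^2\le C(1+t)^{-\gamma}.
\end{equation}
More generally, for each $T$ there is $\varepsilon=\varepsilon(h,A,T)>0$ such that \eqref{energydecay} holds on $[0,T]$ whenever $\|\Pi_0+h\Om_0\|_\infty\le\varepsilon$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{zeroth}
Fix $h>0$ and colliding data with $B_0\ne0$, and let $\nu=\eta$. Then there is $T<\infty$ such that
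\begin{equation}\label{anomaly}
\liminf_{\eta\to0}\ \eta\int_0^T\|\nabla B\|_2^2\,dt>0 .
\end{equation}
If $B_0=-h\omega_0$, then all of the energy is dissipated in this way:
\begin{equation}\label{total}
\lim_{T\to\infty}\ \liminf_{\eta\to0}\ 2\eta\int_0^T\|\nabla B\|_2^2\,dt=E(0).
\end{equation}
\end{corollary}

When the viscosity is fixed, no parity or sign condition is needed.

\begin{theorem}\label{viscous}
Fix $\nu,h>0$ and any toroidal data. There is a constant $C$, independent of $\eta>0$, such that
\begin{equation}\label{supdecay}
\big\|r^{-1}B(t)\big\|_\infty\le C(1+t)^{-1/2}\log^{3/2}(2+t),\qquad t\ge0 .
\end{equation}
If $B_0\neq0$, then \eqref{anomaly} holds for some $T<\infty$.
\end{theorem}

\begin{remark}
The Hall parameter may be arbitrarily small. If $B_0=-h\omega_0$ and $h$ is small, the initial energy is almost entirely kinetic. Nevertheless \eqref{total} says that it all ends up as Ohmic heat. In contrast, the Navier--Stokes flow with the same initial velocity dissipates only $O(\nu)$ on each bounded time interval \cite{uy}. Theorem~\ref{viscous} is also due to the Hall term. For $h=\eta=0$ and $\nu>0$ the solution is globally smooth \cite{lei}, and all $L^p$ norms of $r^{-1}B$ are conserved.
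\end{remark}

\begin{remark}
In the normalization $\nu=\eta=h=1$ of \cite{cs,weng}, Theorem~\ref{main} is a statement about large data. If $B_0=-\omega_0$ and $\lambda\ge1$, the solution with data $\lambda(u_0,B_0)$ satisfies $E(t)\le C\lambda^2(1+\lambda t)^{-\gamma}$. So any prescribed fraction of the energy is lost in a time $O(1/\lambda)$, whereas the heat flow needs a time of order one.
\end{remark}

\begin{remark}
All our solutions are axisymmetric, and we prove nothing about perturbations that break the symmetry. Estimate \eqref{fluxdecay} describes the annihilation of antiparallel flux, not reconnection at an X-point. The constants are not uniform as $h\to0$, and we do not claim that the exponents are optimal.
\end{remark}

The Burgers structure alone does not give Theorem~\ref{main}. For small $h$ the fluid moves much faster than the Hall drift, and it also feeds the magnetic field by stretching. Our main tool is an exact identity for $\int\phi\,\Om\,dx$, with the weight
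\[
\phi(r,z)=\int_0^z\sqrt{r^2+\zeta^2}\,d\zeta .
\]
For this weight the inertial term is a perfect square, the Lorentz force has a sign, and the viscous term reduces to an integral over the axis. For the Euler equations, the monotonicity of the moment with the weight $z$ is due to Choi and Jeong \cite{cj}, and it has a planar ancestor in \cite{isg}. That weight only yields $\iint r^{-2}|B|^2\,dx\,dt<\infty$, which still allows the energy to escape in an expanding ring. The weight $\phi$ gains one power of $|x|$. This is exactly what a scale invariant inequality for the kinetic energy requires. The magnetic energy is then controlled by a higher radial moment.

Section~\ref{prelim} contains the reduced equations and the lemmas that we need. The weighted identity and the flux estimate are proved in Section~\ref{weighted}, and the energy decay in Section~\ref{decay}. Section~\ref{general} treats general toroidal data.

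\section{Preliminary}\label{prelim}

Let $u=u_re_r+u_ze_z$, $\omega=r\Om e_\theta$ and $B=r\Pi e_\theta$, so that $r\Om=\p_zu_r-\p_ru_z$. Since $B\cdot\nabla B=-r\Pi^2e_r$, the system \eqref{hmhd} becomes (cf.\ \cite{drg,fhn,cw})
\begin{equation}\label{red}
\begin{cases}
\p_t\Om+u\cdot\nabla\Om=-\p_z\Pi^2+\nu L\Om,\\
\p_t\Pi+u\cdot\nabla\Pi=h\,\p_z\Pi^2+\eta L\Pi,
\end{cases}
\qquad L=\p_r^2+\frac3r\p_r+\p_z^2 .
\end{equation}
Fan, Huang and Nakamura \cite{fhn} proved that toroidal data have a unique global smooth solution. The values of the positive coefficients play no role in that result.

The operator $L$ is the Laplacian of $\R^4\times\R$, acting on functions radial in the first factor. Thus $\Pi$ and $\Om$ solve parabolic equations in $\R^5$ with smooth bounded coefficients, and the comparison principle applies. They are Schwartz functions of $x$, locally uniformly in $t$, and therefore $u=O(|x|^{-2})$ and $\nabla u=O(|x|^{-3})$. This justifies all the integrations by parts below.

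If $\nu=\eta$, the classical conservation of the ion canonical vorticity $B+h\omega$ takes the form
\begin{equation}\label{Gamma}
\p_t\Gamma+u\cdot\nabla\Gamma=\eta L\Gamma,\qquad \Gamma=\Pi+h\Om .
\end{equation}

Put $L^*=\p_r^2-r^{-1}\p_r+\p_z^2$. For axisymmetric $f$ and $\varphi$ we have
\begin{equation}\label{adj}
\int\varphi\,Lf\,dx=\int f\,L^*\varphi\,dx-4\pi\int_\R(\varphi f)(0,z)\,dz .
\end{equation}
In particular, $\|\Pi(t)\|_p$ is nonincreasing for $1\le p\le\infty$. So is $\|\Gamma(t)\|_p$ when $\nu=\eta$.

Let $\varphi=\varphi(r,t)\ge0$ be independent of $z$. Then the Hall term does not contribute to $\frac d{dt}\int\varphi\Pi^2dx$, and
\begin{equation}\label{wl2}
\begin{split}
\frac d{dt}\int\varphi\Pi^2dx&+2\eta\int\varphi|\nabla\Pi|^2dx+4\pi\eta\int_\R(\varphi\Pi^2)(0,z)\,dz\\
&=\int\big(\p_t\varphi+u_r\p_r\varphi+\eta L^*\varphi\big)\Pi^2dx .
\end{split}
\end{equation}
The same identity holds for $\Gamma$ when $\nu=\eta$.

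We shall use the pointwise bound $|u_r/r|\le C|x|^{-2}*|\Om|$ of Shirota and Yanagisawa \cite{sy}; see also \cite{ahk}. Splitting the convolution at a suitable radius gives
\begin{equation}\label{urr}
\|u_r/r\|_\infty\le C\|\Om\|_2^{1/2}\|\Om\|_6^{1/2}.
\end{equation}

The first lemma bounds the kinetic energy. Its planar analogue is known from the variational theory of the Lamb dipole; see \cite{acj}.

\begin{lemma}\label{kinetic}
If $\Om$ is odd in $z$, then
\[
\|u\|_2^2\le C\Big(\int r\Om^2dx\Big)^{1/2}\int r|z||\Om|\,dx .
\]
\end{lemma}

\begin{proof}
Let $w=r|\Om|$, regarded as a function on the quadrant $Q=\{r>0,\ z>0\}$ with the measure $dr\,dz$. We have $\|u\|_2^2=\int_0^\infty\langle e^{s\Delta}\omega,\omega\rangle\,ds$ and $e^{s\Delta}\omega=r(e^{sL}\Om)e_\theta$. Since $\Om$ is odd,
\[
\|u\|_2^2\le C\int_0^\infty\!\!\int_Q\!\int_Q (rr')^2a_s(r,r')\,d_s(z,z')\,w(r,z)\,w(r',z')\,dr\,dz\,dr'dz'\,ds ,
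\]
where
\begin{align*}
a_s(r,r')&=s^{-2}e^{-(r-r')^2/4s}\int_{S^3}e^{-rr'|\sigma-e_1|^2/4s}\,d\sigma,\\
d_s(z,z')&=s^{-1/2}e^{-(z-z')^2/4s}\big(1-e^{-zz'/s}\big).
\end{align*}

We claim that
\begin{equation}\label{kernel}
(rr')^2a_s(r,r')\le C\min(r,r')\,s^{-1/2}e^{-(r-r')^2/8s}.
\end{equation}
Assume $r\le r'$. If $r'\le2r$, then \eqref{kernel} holds because the integral over $S^3$ is at most $C(s/rr')^{3/2}$. If $r'>2r$, we bound that integral by a constant and use
\[
(rr')^2s^{-2}e^{-(r-r')^2/8s}\le r\,s^{-1/2}\,(r'/\sqrt s)^3e^{-r'^2/32s}\le Cr\,s^{-1/2}.
\]

Let $K_s$ be the integral operator on $Q$ with kernel $s^{-1/2}e^{-(r-r')^2/8s}d_s(z,z')$. It is bounded on $L^2(Q)$ uniformly in $s$, and its kernel is at most $s^{-2}zz'$. Hence, for $f\ge0$,
\[
\int_0^\infty\langle K_sf,f\rangle\,ds\le C\int_0^\infty\min\big(\|f\|_{L^2(Q)}^2,\ s^{-2}\|zf\|_{L^1(Q)}^2\big)ds\le C\|f\|_{L^2(Q)}\|zf\|_{L^1(Q)} .
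\]
Write $\min(r,r')=\int_0^\infty\mathbf 1_{r>R}\mathbf 1_{r'>R}\,dR$, and apply this bound to $f=w\mathbf 1_{r>R}$. We obtain
\[
\|u\|_2^2\le C\|w\|_{L^2(Q)}\int_0^\infty\|zw\mathbf 1_{r>R}\|_{L^1(Q)}\,dR=C\|w\|_{L^2(Q)}\|rzw\|_{L^1(Q)} .
\]
This is the assertion.
\end{proof}

\begin{lemma}\label{velocity}
Let $0<\delta<\frac15$ and $\kappa=\frac{1-5\delta}2$. Then
\[
|u(x)|\le C_\delta\big(r^{-1/2}\|\omega\|_2+r^{-\kappa}\|\omega\|_2^{1-\delta}\|\Om\|_\infty^\delta\big).
\]
\end{lemma}

\begin{proof}
We start from $|u(x)|\le C\int|\omega(x')||x-x'|^{-2}dx'$. Let $d=|(r,z)-(r',z')|$, so that $d\le|x-x'|$. By the Cauchy--Schwarz inequality, the region $d\ge r/2$ contributes at most $Cr^{-1/2}\|\omega\|_2$.

In the region $d<r/2$ we have $r'\approx r$ and $|x-x'|^2\ge d^2+cr^2\vartheta^2$, where $\vartheta\in[-\pi,\pi]$ is the difference of the angles. Integrating in $\vartheta$, we bound the contribution of this region by
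\[
C\int_{d<r/2}\frac{|\omega|}{d}\,dr'dz'\le C\ell r\|\Om\|_\infty+Cr^{-1/2}\|\omega\|_2\log^{1/2}\frac r\ell ,\qquad 0<\ell\le\frac r2 .
\]
Choose $\ell=\min\big(r/2,\ r^{-3/2}\|\omega\|_2/\|\Om\|_\infty\big)$, and use $\log^{1/2}s\le C_\delta s^\delta$ for $s\ge2$.
\end{proof}

The next lemma converts a loss of $\|\Pi\|_2$ into a loss of energy.

\begin{lemma}\label{ohmic}
Let $G(t)=\int_0^t\|u_r/r\|_\infty\,ds$. For all $\ell,T>0$,
\[
2\eta\int_0^T\|\nabla B\|_2^2\,dt\ge\ell^2e^{-2G(T)}\Big(\int_{r\ge2\ell}\Pi_0^2\,dx-\|\Pi(T)\|_2^2\Big)-C\eta T\|\Pi_0\|_2^2 .
\]
\end{lemma}

\begin{proof}
Let $\chi$ be smooth and nondecreasing, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. Put $\varphi=\chi(re^{G(t)}/\ell)$. For $t\le T$,
\[
\p_t\varphi+u_r\p_r\varphi\ge0,\qquad \varphi\le\ell^{-2}e^{2G(T)}r^2,\qquad |L^*\varphi|\le C\ell^{-2}e^{2G(T)} .
\]
Since $\Delta B=r(L\Pi)e_\theta$ and $L=r^{-2}\operatorname{div}(r^2\nabla)$, we have $\|\nabla B\|_2^2=\int r^2|\nabla\Pi|^2dx$. The lemma follows by integrating \eqref{wl2} over $[0,T]$.
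\end{proof}

\section{The weighted estimates for colliding data}\label{weighted}

We write $\rho=|x|$ and $q=-\Om$, and we set
\[
\phi=\int_0^z\sqrt{r^2+\zeta^2}\,d\zeta,\qquad M(t)=\int\phi\,q\,dx,\qquad N(t)=\int|x|\,\Pi^2dx .
\]
The weight $\phi$ has the sign of $z$, and $\frac12|z|\rho\le|\phi|\le|z|\rho$.

\begin{proposition}\label{morawetz}
Every solution with toroidal data satisfies
\[
\frac{dM}{dt}+\int|x|\,\Pi^2dx+\int\frac{|x\times u|^2}{|x|\,r^2}\,dx+\pi\int_\R|z|\big(u_z^2+2\nu zq\big)(0,z)\,dz=0 .
\]
\end{proposition}

\begin{proof}
Let $a=\operatorname{arsinh}(z/r)$. Then
\[
\p_z\phi=\rho,\qquad \p_r\phi=ra,\qquad \p_za=\frac1\rho,\qquad \p_ra=-\frac z{r\rho} .
\]
It follows that $L^*\phi=r\p_ra+\p_z\rho=0$. Also $\phi(0,z)=\frac12z|z|$. By \eqref{red} and \eqref{adj},
\[
\frac{dM}{dt}=2\pi I-\int\rho\,\Pi^2dx-2\pi\nu\int_\R z|z|\,q(0,z)\,dz ,
\]
where
\[
I=\iint_{r>0}(ra\,u_r+\rho\,u_z)\,w\,dr\,dz,\qquad w=rq=\p_ru_z-\p_zu_r .
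\]

The condition $\p_r(ru_r)+r\p_zu_z=0$ gives
\begin{align*}
ru_rw&=\p_r(ru_ru_z)+\tfrac r2\,\p_z(u_z^2-u_r^2),\\
u_zw&=\tfrac12\p_r(u_z^2-u_r^2)-\p_z(u_ru_z)-\frac{u_r^2}r .
\end{align*}
We multiply the first identity by $a$ and the second by $\rho$, and integrate by parts. Since $u_r=O(r)$, the only boundary term comes from $\frac\rho2\p_ru_z^2$ on the axis. We find
\begin{align*}
I&=\iint_{r>0}\Big(\frac{2z}\rho u_ru_z-\frac r\rho(u_z^2-u_r^2)-\frac\rho r u_r^2\Big)dr\,dz-\frac12\int_\R|z|u_z^2(0,z)\,dz\\
&=-\iint_{r>0}\frac{(ru_z-zu_r)^2}{r\rho}\,dr\,dz-\frac12\int_\R|z|u_z^2(0,z)\,dz .
\end{align*}
Finally, $|x\times u|=|ru_z-zu_r|$.
\end{proof}

In the rest of this section and in the next one, the hypotheses of Theorem~\ref{main} are in force. Constants may depend on $h$, $A$ and $\gamma$, but never on $\eta$ or $t$.

By uniqueness, $\Om$ and $\Pi$ stay odd in $z$. We apply the maximum principle in $\{z>0\}$ to $\Pi$ and to $\Gamma$. This shows that \eqref{collide} persists:
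\begin{equation}\label{sign}
0\le\Pi\le hq\qquad\text{for }z>0,\ t\ge0 .
\end{equation}
Therefore $M\ge0$, and the three integrals in Proposition~\ref{morawetz} are nonnegative. We conclude that
\begin{equation}\label{key}
\frac12\int|z||x||\Om(t)|\,dx+\int_0^tN(s)\,ds\le M(0)\le C .
\end{equation}
Since $h\Om=\Gamma-\Pi$, the $L^p$ norms of $\Om$ are bounded. So \eqref{urr} gives
\begin{equation}\label{bounds}
\|\Om(t)\|_1+\|\Om(t)\|_\infty+\|u_r(t)/r\|_\infty\le C .
\end{equation}
Moreover $E(0)\le C$.

\begin{proposition}\label{flux}
Estimate \eqref{fluxdecay} holds.
\end{proposition}

\begin{proof}
By \eqref{sign} we have $4\pi\mathcal F=\|\Pi\|_1$, which is nonincreasing. So we may assume $t\ge2$.

Since $L^*r^2=0$, Kato's inequality and \eqref{adj} give
\[
\frac d{dt}\int r^2|\Pi|\,dx\le2\int|u||B|\,dx\le E(0).
\]
Hence $\int r^2|\Pi(s)|\,dx\le Ct$ for $s\le t$. By \eqref{key} we can choose $s\le t$ with $N(s)\le C/t$.

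Let $\Lambda\ge1$ and $D=\{|z||x|\le\Lambda,\ r\le t\}$. Then
\[
\int_D\frac{dx}{|x|}\le4\pi\int_0^t\min\Big(\sqrt\Lambda,\frac\Lambda r\Big)dr\le C\Lambda\log t .
\]
On $D$ we use the Cauchy--Schwarz inequality. Where $|z||x|>\Lambda$ we use \eqref{sign} and \eqref{key}, and where $r>t$ we use the radial moment. This yields
\[
\|\Pi(t)\|_1\le\|\Pi(s)\|_1\le C\Big(\frac{\Lambda\log t}t\Big)^{1/2}+\frac C\Lambda+\frac Ct .
\]
Take $\Lambda=(t/\log t)^{1/3}$.
\end{proof}

\section{The decay of the energy}\label{decay}

We first fix the number $\varepsilon$ of Theorem~\ref{main}(ii). Apply \eqref{wl2} to $\Gamma$ with $\varphi=1+r^2$, and use \eqref{bounds}. This gives
\[
\int(1+r^2)\Gamma^2dx\le Ce^{Ct}\|\Gamma_0\|_\infty^2 .
\]
We choose $\varepsilon=\varepsilon(h,A,T)$ so small that $\|\Gamma_0\|_\infty\le\varepsilon$ implies
\begin{equation}\label{small}
\int(1+r^2)\Gamma^2dx\le(1+t)^{-2},\qquad 0\le t\le T .
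\end{equation}
If $B_0=-h\omega_0$, then $\Gamma\equiv0$ and \eqref{small} holds for all $t$. We assume \eqref{small} throughout this section. The constants below do not depend on $T$.

\begin{proposition}\label{kin}
For $1\le t\le T$, we have $\int_0^t\|u\|_2^2\,ds\le Ct^{1/2}$.
\end{proposition}

\begin{proof}
Since $h\Om=\Gamma-\Pi$, we have $\int r\Om^2dx\le C\big(N+(1+t)^{-2}\big)$. Lemma~\ref{kinetic} and \eqref{key} then give
\[
\|u(t)\|_2^2\le C\big(N(t)^{1/2}+(1+t)^{-1}\big).
\]
Integrate in time, and use $\int_0^\infty N\,dt\le C$.
\end{proof}

The magnetic energy is $\int r^2\Pi^2dx$, whereas \eqref{key} controls $\int r\Pi^2dx$. To recover the missing power of $r$, we must limit the radial expansion of the rings.

\begin{proposition}\label{mag}
For $1\le t\le T$, we have $\int_0^t\|B\|_2^2\,ds\le Ct^{1-\gamma}$.
\end{proposition}

\begin{proof}
Let $\delta\in(0,\frac15)$ be a small number, to be chosen in terms of $\gamma$. Put
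\[
\kappa=\frac{1-5\delta}2,\qquad p=\frac{3-\delta}2,\qquad Y=\int r^{3+\kappa}\Pi^2dx,\qquad W=\|B\|_2^2+(1+t)^{-2}.
\]
By \eqref{small} and \eqref{energy}, $\|\omega\|_2^2\le CW\le C$. Lemma~\ref{velocity} and \eqref{bounds} therefore give
\[
|u|\le C\big(r^{-1/2}W^{1/2}+r^{-\kappa}W^{(1-\delta)/2}\big).
\]
We insert this in \eqref{wl2} with $\varphi=r^{3+\kappa}$. Since $\eta\le1$,
\[
Y'\le CW^{1/2}\int r^{\frac32+\kappa}\Pi^2dx+CW^p+C\int r^{1+\kappa}\Pi^2dx .
\]
The first integral is at most $N+W$, because $1<\frac32+\kappa<2$. As $W$ is bounded and $p<\frac32$, we get
\begin{equation}\label{Y}
Y'\le C\Big(N+(1+t)^{-2}+\|B\|_2^{2p}+\int r^{1+\kappa}\Pi^2dx\Big).
\end{equation}

Let $y(t)=\sup_{s\le t}Y(s)^{1/(2+\kappa)}$. We interpolate between the weights $r$ and $r^{3+\kappa}$ by H\"older's inequality. At all times $s\le t$,
\begin{equation}\label{holder}
\|B\|_2^2\le N^{\frac{1+\kappa}{2+\kappa}}\,y(t),\qquad \int r^{1+\kappa}\Pi^2dx\le N^{\frac2{2+\kappa}}\,y(t)^\kappa .
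\end{equation}
By \eqref{key}, $\int_0^tN^\alpha ds\le Ct^{1-\alpha}$ for $0<\alpha\le1$. Note also that $p(1+\kappa)<2+\kappa$. Integrating \eqref{Y}, we obtain
\[
y^{2+\kappa}\le C\big(1+y^p\,t^{b}+y^\kappa\,t^{\frac\kappa{2+\kappa}}\big),\qquad b=1-\frac{p(1+\kappa)}{2+\kappa}.
\]
Since $p<2+\kappa$, it follows that for $t\ge1$,
\[
y(t)\le Ct^{\beta},\qquad \beta=\max\Big(\frac b{2+\kappa-p},\ \frac\kappa{2(2+\kappa)}\Big).
\]
Using \eqref{holder} once more, we find
\[
\int_0^t\|B\|_2^2\,ds\le Ct^{\beta+\frac1{2+\kappa}} .
\]

As $\delta\to0$ we have $\kappa\to\frac12$, $p\to\frac32$ and $b\to\frac1{10}$, and hence $\beta\to\frac1{10}$. The last exponent thus tends to $\frac1{10}+\frac25=\frac12$. So it is less than $1-\gamma$ when $\delta$ is small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Part (i) is Proposition~\ref{flux}. For part (ii), recall that $E$ is nonincreasing and that $E(0)\le C$. For $1\le t\le T$, Propositions~\ref{kin} and~\ref{mag} give
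\[
E(t)\le\frac1t\int_0^tE(s)\,ds\le Ct^{-\gamma}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{zeroth}]
Choose $\ell>0$ such that $c_0=\int_{r\ge2\ell}\Pi_0^2\,dx>0$. We have $\|\Pi(T)\|_2^2\le4\pi\|\Pi_0\|_\infty\mathcal F(T)$. By \eqref{fluxdecay}, there is $T$, independent of $\eta$, for which this is at most $c_0/2$. By \eqref{bounds}, $G(T)\le CT$. Now Lemma~\ref{ohmic} gives \eqref{anomaly}.

If $B_0=-h\omega_0$, then $B=-h\omega$ at all times, and so
\[
\nu\int_0^T\|\nabla u\|_2^2\,dt=\frac{\nu}{h^2}\int_0^T\|B\|_2^2\,dt\le\frac{\nu TE(0)}{h^2}.
\]
Together with \eqref{energy} and \eqref{energydecay}, this shows that
\[
E(0)-C(1+T)^{-\gamma}-\frac{2\eta TE(0)}{h^2}\le2\eta\int_0^T\|\nabla B\|_2^2\,dt\le E(0).
\]
This proves \eqref{total}.
\end{proof}

\section{The decay estimates for general toroidal data}\label{general}

We now fix $\nu$, $h$ and arbitrary toroidal data. The change of variables
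\[
x=hx',\qquad t=h^2t'/\nu,\qquad (u,B)=(\nu/h)(u',B')
\]
replaces $(\nu,\eta,h)$ by $(1,\eta/\nu,1)$. So we may assume $\nu=h=1$. Constants may depend on the data, but not on $\eta$ or $t$. We write
\[
m(t)=\|\Pi(t)\|_\infty,\qquad U(t)=\|u(t)\|_\infty .
\]
The first step is to compare $\Pi$ with a function of $z$ and $t$ alone. The fluid then enters only through $U$.

\begin{proposition}\label{barrier}
For all $t\ge0$,
\[
m(t)\le(1+t)^{-1/2}\Big(C+\int_0^t\frac{U(s)}{\sqrt{1+s}}\,ds\Big).
\]
\end{proposition}

\begin{proof}
Choose a Gaussian $v_0(z)=c_1e^{-c_2z^2}$ such that $v_0\ge|\Pi_0|$ and $v_0'\ge-\frac12$. This is possible if $c_1$ is large and then $c_2$ is small. Let $v(z,t)$ solve
\[
\p_tv=\eta\,\p_z^2v+2v\,\p_zv+U(t)|\p_zv|,\qquad v(\cdot,0)=v_0 .
\]
This equation is uniformly parabolic and obeys the maximum principle. Its nonlinearity is Lipschitz in $\p_zv$, and $U$ is locally Lipschitz. So it has a global positive classical solution, which decays rapidly in $z$.

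Since $U|\p_zv|+u_z\p_zv\ge0$, the function $v$ is a supersolution of the second equation in \eqref{red}. Hence $\Pi\le v$. The function $-\Pi(r,-z,t)$ solves the same equation with the reflected velocity, so it is also at most $v$. Thus $m(t)\le\bar m(t):=\max_zv(z,t)$.

The derivative $g=\p_zv$ is a bounded strong solution of
\[
\p_tg=\eta\,\p_z^2g+\big(2v+U\operatorname{sgn}g\big)\p_zg+2g^2 .
\]
This has two consequences. First, the maximum principle gives Oleinik's bound $g\ge-\frac1{2(1+t)}$. So the region under the graph of $v$ contains a triangle of height $\bar m$ and base $2(1+t)\bar m$. Therefore
\begin{equation}\label{area}
(1+t)\,\bar m(t)^2\le\mathcal A(t):=\int_\R v\,dz .
\end{equation}
Second, the number of sign changes of $g$ does not increase in time. This is Sturm's property, which depends only on the maximum principle \cite{matano}. Hence $v(\cdot,t)$ first increases and then decreases, and $\int|\p_zv|\,dz=2\bar m$.

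Integrating the equation for $v$ and using \eqref{area}, we get
\[
\mathcal A'=2U\bar m\le2U\mathcal A^{1/2}(1+t)^{-1/2}.
\]
Thus $\mathcal A(t)^{1/2}\le\mathcal A(0)^{1/2}+\int_0^tU(s)(1+s)^{-1/2}ds$. The proposition follows from \eqref{area}.
\end{proof}

\begin{proposition}\label{fluid}
Let $J(t)=1+\int_0^tm^2\,ds$. Then
\[
\int_0^tU^2ds\le CJ(t)^{1/2},\qquad \int_0^t\|u_r/r\|_\infty\,ds\le C(1+t).
\]
\end{proposition}

\begin{proof}
By \eqref{energy}, $\|B\|_2\le C$ and $\int_0^\infty\|\omega\|_2^2\,dt\le C$. The first equation in \eqref{red} gives
\[
\frac d{dt}\|\Om\|_2^2+\|\nabla\Om\|_2^2\le\|\Pi\|_4^4\le C .
\]
Moreover $\|\Om\|_2^2=-\int r\Om\,\p_r\Om\,dx\le\|\omega\|_2\|\nabla\Om\|_2$. Therefore
\[
\frac d{dt}\|\Om\|_2^2+\|\Om\|_2^2+\frac12\|\nabla\Om\|_2^2\le C+\frac12\|\omega\|_2^2 .
\]
It follows that $\|\Om(t)\|_2\le C$ and $\int_0^t\|\nabla\Om\|_2^2\,ds\le C(1+t)$. With \eqref{urr} and the Sobolev inequality, this proves the second assertion.

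Next, $\omega\cdot\nabla u=(u_r/r)\,\omega$ and $|B\cdot\nabla B|=r\Pi^2\le m|B|$. The vorticity equation thus gives
\begin{align*}
\frac12\frac d{dt}\|\omega\|_2^2+\|\nabla\omega\|_2^2&\le\|u\|_6\|\omega\|_3\|\Om\|_2+m\|B\|_2\|\nabla\omega\|_2\\
&\le C\|\omega\|_2^{3/2}\|\nabla\omega\|_2^{1/2}+Cm\|\nabla\omega\|_2\\
&\le\frac12\|\nabla\omega\|_2^2+C\|\omega\|_2^2+Cm^2 .
\end{align*}
Hence $\int_0^t\|\nabla\omega\|_2^2\,ds\le CJ(t)$. The first assertion now follows from Agmon's inequality $U^2\le C\|\omega\|_2\|\nabla\omega\|_2$ and the Cauchy--Schwarz inequality in time.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{viscous}]
Propositions~\ref{barrier} and~\ref{fluid} and the Cauchy--Schwarz inequality give
\[
J'(t)=m(t)^2\le C\,\frac{\log(2+t)}{1+t}\,J(t)^{1/2}.
\]
Hence $J(t)^{1/2}\le C\log^2(2+t)$, and then $m(t)^2\le C(1+t)^{-1}\log^3(2+t)$. This is \eqref{supdecay}.

Suppose that $B_0\ne0$, and choose $\ell>0$ such that $c_0=\int_{r\ge2\ell}\Pi_0^2\,dx>0$. Since $\|\Pi(T)\|_2^2\le m(T)\|\Pi_0\|_1$, there is $T$, independent of $\eta$, with $\|\Pi(T)\|_2^2\le c_0/2$. By Proposition~\ref{fluid}, $G(T)\le C(1+T)$. Lemma~\ref{ohmic} then yields \eqref{anomaly}.
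\end{proof}

\begin{thebibliography}{99}

\bibitem{acj} K. Abe, K. Choi, I.-J. Jeong. {\it Stability of Lamb dipoles for odd-symmetric and non-negative initial disturbances without the finite mass condition.} Preprint, 2025.

\bibitem{ahk} H. Abidi, T. Hmidi, S. Keraani. {\it On the global well-posedness for the axisymmetric Euler equations.} Math. Ann. 347 (2010), 15--41.

\bibitem{adfl} M. Acheritogaray, P. Degond, A. Frouvelle, J.-G. Liu. {\it Kinetic formulation and global existence for the Hall-Magneto-hydrodynamics system.} Kinet. Relat. Models 4 (2011), 901--918.

\bibitem{birn} J. Birn et al. {\it Geospace Environmental Modeling (GEM) magnetic reconnection challenge.} J. Geophys. Res. 106 (2001), 3715--3719.

\bibitem{bd} E. Bru\`e, C. De Lellis. {\it Anomalous dissipation for the forced 3D Navier--Stokes equations.} Comm. Math. Phys. 400 (2023), 1507--1533.

\bibitem{ccl} P. Caro, G. Ciampa, R. Luc\`a. {\it Magnetic reconnection in magnetohydrodynamics.} arXiv:2209.09600.

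\bibitem{cdl} D. Chae, P. Degond, J.-G. Liu. {\it Well-posedness for Hall-magnetohydrodynamics.} Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 31 (2014), 555--565.

\bibitem{cs} D. Chae, M. Schonbek. {\it On the temporal decay for the Hall-magnetohydrodynamic equations.} J. Differential Equations 255 (2013), 3971--3982.

\bibitem{cw} D. Chae, S. Weng. {\it Singularity formation for the incompressible Hall-MHD equations without resistivity.} Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 33 (2016), 1009--1022.

\bibitem{ches} A. Cheskidov. {\it Dissipation anomaly and anomalous dissipation in incompressible fluid flows.} arXiv:2311.04182.

\bibitem{cj} K. Choi, I.-J. Jeong. {\it On vortex stretching for anti-parallel axisymmetric flows.} arXiv:2110.09079.

\bibitem{drg} J. Dreher, V. Ruban, R. Grauer. {\it Axisymmetric flows in Hall-MHD: a tendency towards finite-time singularity formation.} Phys. Scr. 72 (2005), 451--455.

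\bibitem{ds} E. Dumas, F. Sueur. {\it On the weak solutions to the Maxwell--Landau--Lifshitz equations and to the Hall-magneto-hydrodynamic equations.} Comm. Math. Phys. 330 (2014), 1179--1225.

\bibitem{fhn} J. Fan, S. Huang, G. Nakamura. {\it Well-posedness for the axisymmetric incompressible viscous Hall-magnetohydrodynamic equations.} Appl. Math. Lett. 26 (2013), 963--967.

\bibitem{isg} D. Iftimie, T. Sideris, P. Gamblin. {\it On the evolution of compactly supported planar vorticity.} Comm. Partial Differential Equations 24 (1999), 1709--1730.

\bibitem{js} J. Jung, J. Shin. {\it Eventual regularity and asymptotic behavior of Leray--Hopf weak solutions for the Hall-MHD system.} arXiv:2606.03542.

\bibitem{lei} Z. Lei. {\it On axially symmetric incompressible magnetohydrodynamics in three dimensions.} J. Differential Equations 259 (2015), 3202--3215.

\bibitem{matano} H. Matano. {\it Nonincrease of the lap-number of a solution for a one-dimensional semilinear parabolic equation.} J. Fac. Sci. Univ. Tokyo Sect. IA Math. 29 (1982), 401--441.

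\bibitem{sy} T. Shirota, T. Yanagisawa. {\it Note on global existence for axially symmetric solutions of the Euler system.} Proc. Japan Acad. Ser. A Math. Sci. 70 (1994), 299--304.

\bibitem{uy} M. R. Ukhovskii, V. I. Yudovich. {\it Axially symmetric flows of ideal and viscous fluids filling the whole space.} J. Appl. Math. Mech. 32 (1968), 52--61.

\bibitem{vco} S. I. Vainshtein, S. M. Chitre, A. V. Olinto. {\it Rapid dissipation of magnetic fields due to the Hall current.} Phys. Rev. E 61 (2000), 4422--4430.

\bibitem{weng} S. Weng. {\it Space-time decay estimates for the incompressible viscous resistive MHD and Hall-MHD equations.} J. Funct. Anal. 270 (2016), 2168--2187.

\end{thebibliography}
\end{document}
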